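\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\rs}{r_{\rm s}}
\newcommand{\as}{a_{\rm s}}
\newcommand{\HL}{H_\Lambda}
\newcommand{\Hb}{\bar H}
\newcommand{\gN}{g_{\rm N}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large\bf No plateau for a screened Hubble constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.8cm}

{\bf Abstract:} If dark matter carries a net charge under a screened non-linear electromagnetism, the inner regions of the Universe expand faster than the outer ones. This has been proposed as a solution to the Hubble tension. We bound the radial shape of the effect for every stable screened theory with finite self-energy, at any coupling and with a cosmological constant. Shells never cross, even in the relativistic model, which we solve by quadratures. In the Newtonian regime the Hubble profile obeys two optimal non-linear inequalities, both approached by Born-Infeld theory. For a small excess over the cosmological rate, they say that the excess falls at least as fast as $R^{-1/2}$ and no faster than $R^{-1}$. On the Planck background, a rate of $73$ km/s/Mpc at one distance requires at least $76.4$ at a quarter of that distance and at most $70.6$ at four times that distance. No choice of Lagrangian in this class produces the flat local profile indicated by supernovae. Freely moving uncharged baryons are included at linear order.

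\newpage

A new long-range force can shape the cosmic expansion only if it stays hidden wherever gravity has been well tested. Non-linear electromagnetism achieves this naturally. In theories such as that of Born and Infeld \cite{BI}, the field of a charge is Maxwellian far away and much weaker than Coulomb's inside a screening radius. Beltr\'an Jim\'enez, Bettoni and Brax \cite{Essay,Charged} applied this idea to dark matter with a net dark charge, a possibility considered earlier by Kaloper and Padilla \cite{KP}. Small shells of matter leave their screening radii first and are pushed outwards, so a central observer measures a Hubble constant above the cosmological one. They illustrated the effect with discrete shells, found that shells cross for some force profiles, and related the dynamics to Lema\^itre models. Their subsequent Hubble diagram \cite{Diagram} is dominated by curvature nearby and joins $\Lambda$CDM far away. Solving the Hubble tension, however, takes more than a local excess: the excess must be nearly constant over the distances covered by supernovae. Tests of local voids \cite{Kenworthy} constrain prescribed profiles, whereas here the profile depends on a free function in the Lagrangian, which one might hope to tune. We will prove that this freedom cannot produce the required shape.

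We start with Newtonian cosmology, in the setting of \cite{Essay}. A shell enclosing a mass $M$ obeys\footnote{We set $c=1$. Radiation is neglected, so the results concern shells that leave their screening radii after matter-radiation equality. This is the late-time regime proposed in \cite{Essay}. For now all matter moves together, as it does when baryons are bound in halos.}
\begin{equation}\label{eom}
\ddot R=\HL^2R-\frac{GM}{R^2}\Big[1-\beta F(x)\Big],\qquad x=\frac{R}{\rs},\qquad \rs=\lambda\sqrt M,
\end{equation}
where $\HL^2=\Lambda/3\geq0$ and $\beta,\lambda>0$. For a Lagrangian $\mathcal K(Y)$, with $Y=-\frac14F_{\mu\nu}F^{\mu\nu}$, the function $F=1/\mathcal K_Y$ is the ratio of the electric field $E$ to the displacement $D\propto x^{-2}$. We take $F$ positive and $C^1$, with $F\to1$ at infinity, and assume only
\begin{equation}\label{hyp}
\frac{\dd F}{\dd x}\geq0,\qquad \frac{\dd}{\dd x}\frac{F}{x^2}\leq0,\qquad W(x)\equiv\int_0^x\frac{F(\xi)}{\xi^2}\,\dd\xi<\infty .
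\end{equation}
The first condition is screening: the dark force weakens relative to gravity as one moves inwards. The second is stability. It says that $E$ grows with $D$, and it follows from $\mathcal K_Y+2Y\mathcal K_{YY}>0$, the absence of a ghost polarised along the field. The third says that a point charge has finite self-energy, and it ensures that the force does negligible work near the Big Bang. The second condition implies
\begin{equation}\label{FW}
F\leq xW .
\end{equation}
Both theories considered in \cite{Essay} belong to this class (see Table \ref{T1}).

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Theory & Function & $F$ for $x\ll1$ & Hubble excess far away\\ \hline\hline
Born-Infeld & $F=(1+x^{-4})^{-1/2}$ & $x^2$ & $R^{-1}$\\
Quadratic & $F+F^3/x^4=1$ & $x^{4/3}$ & $R^{-2/3}$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{Two theories satisfying \eqref{hyp}. For $\mathcal K=Y+Y^2/\Lambda_{\rm e}^4$, Gauss' law gives the relation shown, which differs by one power of $F$ from that printed in \cite{Essay}. The last column follows from \eqref{eps} below.}\label{T1}
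\end{table}

All shells start at $R=0$ at $t=0$ with zero energy, so the early Universe is flat and homogeneous. We solve the problem with $M$ conserved and then check that shells do not cross. The first integral of \eqref{eom} is
\begin{equation}\label{energy}
\dot x^2=\HL^2x^2+2\kappa\,U(x),\qquad U=\frac1x+\beta W(x),\qquad \kappa=\frac{GM}{\rs^3},\qquad R=\frac{G}{\lambda^2}\frac{x}{\kappa}.
\end{equation}
Every shell moves in the same potential, and its mass enters only through $\kappa\propto M^{-1/2}$.\footnote{This scaling holds for any force controlled by a fixed acceleration, and is familiar from the spherical cosmology of modified Newtonian dynamics \cite{Sanders}.} We write $H=\dot R/R$ and define
\begin{equation}
S\equiv H^2-\HL^2=\frac{2\kappa U}{x^2},\qquad n\equiv-\frac{\dd\ln U}{\dd\ln x}=\frac{1-\beta F}{1+\beta xW},\qquad \nu\equiv\frac{2}{2+n}.
\end{equation}
By \eqref{FW} we have $-1<n<1$, and hence $\frac23<\nu<2$. Along a shell $\dd\ln S/\dd\ln x=-(2+n)$, which is equivalent to $\dot H=-S/\nu$. Thus $H$ decreases from infinity, and we can use its past values $h$ as a clock. The age of the shell and the mean of $\nu$ over its history are
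\begin{equation}\label{age}
t=\int_H^\infty\frac{\nu(h)\,\dd h}{h^2-\HL^2},\qquad \bar\nu\equiv H\int_H^\infty\frac{\nu(h)\,\dd h}{h^2}\in\Big(\frac23,2\Big).
\end{equation}

Now compare neighbouring shells at the same time. Varying $t=\int_0^x(\HL^2\xi^2+2\kappa U)^{-1/2}\dd\xi$ at fixed $t$ gives
\begin{equation}\label{dx}
\frac{\dd\ln x}{\dd\ln\kappa}=\frac H2\int_0^t\frac{S}{H^2}\,\dd t'=\frac{\bar\nu}{2},\qquad
\frac{\dd\ln R}{\dd\ln\kappa}=\frac{\bar\nu}{2}-1<0 .
\end{equation}
The radius increases with $M$, so {\it shells never cross, however large $\beta$ is}. For these initial data, crossing of the kind discussed in \cite{Essay,Charged} requires a force profile that violates stability. Equation \eqref{dx} also gives $\dd\ln S/\dd\ln\kappa=1-\bar\nu/\nu$, and therefore the exact slope of the Hubble profile,
\begin{equation}\label{slope}
s\equiv-\frac{\dd\ln S}{\dd\ln R}\bigg|_t=\frac{1-\bar\nu/\nu}{1-\bar\nu/2}.
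\end{equation}

The two ends of the profile follow from \eqref{age}. A constant $\nu$ would give $H=\HL\coth(\HL t/\nu)$, and two values are of interest:
\begin{equation}
\Hb=\HL\coth\big(\tfrac32\HL t\big),\qquad H_\infty=\HL\coth(\HL t).
\end{equation}
These are the rates of flat $\Lambda$CDM and of an empty open Universe. The range of $\nu$ implies $\Hb<H<\HL\coth(\HL t/2)$, so every shell expands faster than the background. Since $\nu$ is bounded, we may take limits inside \eqref{age}:
\begin{itemize}
\item Far away, $\kappa\to0$. At fixed $h$ this forces $x\to0$ and $\nu\to\frac23$, so $H\to\Hb$.
\item Near the centre, $\kappa\to\infty$. At fixed $h$ this forces $x\to\infty$ and $\nu\to1$, so $H\to H_\infty$, while the mean density, proportional to $S/(xU)$, tends to zero. This is the curvature-dominated regime of \cite{Diagram}. Its Hubble rate is independent of $\beta$, $\lambda$ and $F$.
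\end{itemize}

Our main task is to control the profile between these limits. To each $H\in(\Hb,H_\infty)$ we associate the open Friedmann model with the same $\Lambda$, age and Hubble rate. Its density parameters are fixed by
\begin{equation}\label{open}
\Omega_m+\Omega_k=1-\frac{\HL^2}{H^2},\qquad Ht=\int_0^1\frac{\dd b}{\sqrt{\Omega_m/b+\Omega_k+b^2\HL^2/H^2}} .
\end{equation}
At fixed $H$ the integral increases strictly with $\Omega_k$. It is too small at $\Omega_k=0$ and too large at $\Omega_m=0$, so the solution exists and is unique. We define
\begin{equation}
\mI(H)\equiv\frac{H^2\Omega_k^2}{\Omega_m},
\end{equation}
and set $\mI=\infty$ for $H\geq H_\infty$. This function depends only on $\Lambda$ and $t$, and it diverges as $H\to H_\infty$.

All these open models are shells of the auxiliary potential $U_o=1/x+C$, with $C>0$ constant, which describes a force that did all its work at the very beginning. Equations \eqref{age}--\eqref{slope} hold for it too, and we mark its quantities with the subscript $o$. Since $2\kappa/x^3=\Omega_mH^2$ and $Cx=\Omega_k/\Omega_m$, the product $R\,\mI=2GC^2/\lambda^2$ is the same for all its shells. Moreover $n_o=1/(1+Cx)$ decreases with time, so $\bar\nu_o<\nu_o$ and $s_o>0$. It follows that
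\begin{equation}\label{dI}
\frac{\dd\ln\mI}{\dd\ln S}=\frac{1}{s_o}>0 .
\end{equation}

We now show that $s\geq s_o$ for shells with the same $H$ and $t$. Differentiating $n$ along a shell and using the screening condition,
\begin{equation}\label{dn}
\frac{\dd n}{\dd\ln x}=-n(1-n)-\frac{\beta x\,\dd F/\dd x}{1+\beta xW}
\quad\Longrightarrow\quad
\frac{\dd n}{\dd\ln S}\geq\frac{n(1-n)}{2+n},
\end{equation}
with equality for $n_o$. The last expression is a Lipschitz function of $n$ on $[-1,1]$. Hence $\Delta=n-n_o$, regarded as a function of $h$, obeys $\dd\Delta/\dd\ln S\geq K\Delta$ with $K$ bounded, and $\Delta\exp(-\int K\,\dd\ln S)$ is non-decreasing in $h$. There is then an $h_*\in[H,\infty]$ such that $\nu\geq\nu_o$ for $h<h_*$ and $\nu\leq\nu_o$ for $h>h_*$. The two shells have the same age, so
\begin{equation}\label{equalage}
\int_H^\infty\frac{\nu-\nu_o}{h^2-\HL^2}\,\dd h=0 .
\end{equation}
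If $\Delta(H)$ were positive, $\Delta$ would be positive for all $h$, contradicting \eqref{equalage}. Therefore $\nu\geq\nu_o$ at the present time. Subtracting a multiple of \eqref{equalage} from the definition of $\bar\nu$, we also find
\begin{equation}
\bar\nu-\bar\nu_o=H\HL^2\int_H^\infty\frac{\nu-\nu_o}{h^2-\HL^2}\left(\frac1{h_*^2}-\frac1{h^2}\right)\dd h\leq0 .
\end{equation}
For $0<\nu,\bar\nu<2$, the slope \eqref{slope} increases with $\nu$ and decreases with $\bar\nu$. This proves $s\geq s_o$. By \eqref{dI}, $\dd\ln\mI/\dd\ln R=-s/s_o\leq-1$ wherever $\mI$ is finite, and the same inequality prevents $\mI$ from diverging further out. We have obtained our first bound. {\it For every theory satisfying \eqref{hyp}, at any coupling and at any time,}
\begin{equation}\label{B1}
\boxed{\;R_1\,\mI\big(H(R_1)\big)\;\geq\;R_2\,\mI\big(H(R_2)\big)\qquad\text{for }R_1<R_2 .\;}
\end{equation}
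In particular, the profile cannot be flat at any level between $\Hb$ and $H_\infty$. The bound is optimal. Taking $\beta,\lambda\to0$ at fixed $\beta/\lambda$ turns \eqref{energy} into $\dot R^2=\HL^2R^2+2GM/R+2(\beta/\lambda)W(\infty)G\sqrt M$. This is the auxiliary model, and the ratio $\beta/\lambda$ can give $R\,\mI$ any constant value.

Stability limits the slope from the other side. Let $a(t)$ be the flat background, with $\dot a^2=2w/a+\HL^2a^2$, and label the shells by $GM=wr^3$. The dark acceleration $g=\beta F\gN$ is a function of the Newtonian one, $\gN=GM/R^2=G/(\lambda x)^2$, and stability means $\dd g/\dd\gN\geq0$. For the radial scale factor $J=\partial_rR>0$ we have
\begin{equation}
0<\partial_r\gN=\frac{w}{J^2}\,(3p^2-2p^3)\leq\frac{w}{J^2},\qquad p\equiv\frac{rJ}{R}.
\end{equation}
Positivity follows from \eqref{dx}, and the upper bound from $1-3p^2+2p^3=(1-p)^2(1+2p)$. Differentiating \eqref{eom} with respect to $r$ then gives
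\begin{equation}\label{J}
\ddot J=\HL^2J-\Big(1-\frac{\dd g}{\dd\gN}\Big)\partial_r\gN\;\geq\;\HL^2J-\frac{w}{J^2}.
\end{equation}
Near the Big Bang, $F\leq xW=o(x)$, so $\nu$ and $\bar\nu$ equal $\frac23+o(x)$. Equations \eqref{dx} and \eqref{slope} give $p=\frac32(1-\bar\nu/2)=1+o(x)$ and $\dot J/J=H-sS/2H=H(1+o(x))$. Together with \eqref{energy}, these show that the energy $\frac12\dot J^2-w/J-\frac12\HL^2J^2$ tends to zero as $t\to0$. By \eqref{J} this energy cannot decrease while $\dot J>0$, and as long as it is non-negative $\dot J$ cannot vanish. Hence $\dot J\geq(2w/J+\HL^2J^2)^{1/2}$ at all times, which integrates to $J\geq a$.

Inserting this in \eqref{J} yields $\ddot J/J\geq\ddot a/a$. The Wronskian $a\dot J-\dot aJ$ starts at zero and so remains non-negative. This means that $\partial_R(HR)=\dot J/J\geq\Hb$, which is our second bound. {\it Under the same assumptions, the outflow relative to the background never decreases with distance:}
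\begin{equation}\label{B2}
\boxed{\;R_1\big(H(R_1)-\Hb\big)\;\leq\;R_2\big(H(R_2)-\Hb\big)\qquad\text{for }R_1<R_2 .\;}
\end{equation}
This bound is optimal too. Born-Infeld theory approaches equality at large distances, where its electric field saturates (see Table \ref{T1}). For a small excess, \eqref{open} gives $\mI\propto(H-\Hb)^2$, and the two bounds reduce at leading order to
\begin{equation}\label{gamma}
\frac12\;\leq\;\gamma\equiv-\frac{\dd\ln(H-\Hb)}{\dd\ln R}\;\leq\;1 .
\end{equation}

One may ask whether uncharged baryons that move independently of the dark matter could flatten the profile. We answer this at linear order in the force. Let the two fluids have mass fractions $f_b$ and $f_c$ and radii $R_i=ar(1+\epsilon_i)$, so that $H_i-\Hb=\dot\epsilon_i$. We keep $\beta F$ as the ratio of the dark acceleration to the total Newtonian one. With $\epsilon=f_b\epsilon_b+f_c\epsilon_c$ and $\as=\rs/r\propto r^{1/2}$, the equations of motion are
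\begin{equation}\label{two}
\frac{\dd}{\dd t}\big(a^2\dot\epsilon_b\big)=\frac{3w\epsilon}{a},\qquad
\frac{\dd}{\dd t}\Big[a^2(\dot\epsilon_c-\dot\epsilon_b)\Big]=\frac{\beta w}{a}F(a/\as).
\end{equation}
The mean $\epsilon$ solves the one-fluid problem with coupling $f_c\beta$. Thus $\dot\epsilon$ satisfies \eqref{gamma}, and linearising \eqref{energy} gives
\begin{equation}\label{eps}
\epsilon=f_c\beta w\Hb\int_0^t\frac{W(a/\as)}{\as}\,\frac{\dd t'}{\dot a^2}.
\end{equation}
The integrand decays in $r$ with exponent $\frac12(1+F/xW)\in[\frac12,1]$, and integrals of positive terms preserve this range. The first equation in \eqref{two} then shows that the baryons also satisfy \eqref{gamma}. The second shows that $\dot\epsilon_c-\dot\epsilon_b$ is positive and decays with an exponent in $[0,1]$. Finally, $\dot\epsilon_c=\dot\epsilon+f_b(\dot\epsilon_c-\dot\epsilon_b)$, and $\dot\epsilon\geq f_c\dot\epsilon_c$ because $\dot\epsilon_b\geq0$. We conclude that
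\begin{equation}
\tfrac12\leq\gamma_b\leq1,\qquad \tfrac12f_c\leq\gamma_c\leq1 .
\end{equation}
With $f_c\simeq0.84$, neither fluid has an exponent below $0.42$.

The accuracy of the Newtonian treatment can be established directly, because the relativistic Lema\^itre model can be solved without assuming small pressure gradients. The solution extends to non-linear electromagnetism the Einstein-Maxwell charged dust of Vickers \cite{Vickers} and Ori \cite{Ori}, reviewed in \cite{KB}. We return to a single fluid, with charge $q$ per unit mass and enclosed rest mass $M$. Then $D=qM/4\pi R^2$ and the proper acceleration is $g=qE$. The field has energy density $\rho_{\rm e}=\int_0^DE\,\dd D$ and radial pressure $-\rho_{\rm e}$. Let dots and primes denote derivatives with respect to proper time and proper radial length in the frame of the dust, and put $\Gamma=R'$. Einstein's equations take the Misner-Sharp form \cite{MS}
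\begin{equation}\label{MS}
\begin{gathered}
\Gamma^2-\dot R^2=1-\frac{2Gm}{R}-\HL^2R^2,\qquad \dot\Gamma=g\dot R,\\
\dot m=4\pi R^2\rho_{\rm e}\dot R,\qquad m'=4\pi R^2(\rho+\rho_{\rm e})\Gamma,
\end{gathered}
\end{equation}
with $M'=4\pi R^2\rho$. The angular equation follows from the Bianchi identity. Define the work per unit mass and the field energy by
\begin{equation}
\psi(M,R)=\int_0^Rg\,\dd R=\frac{\beta GM}{\rs}W(x),\qquad \mE(M,R)=\int_0^M\psi(\tilde M,R)\,\dd\tilde M .
\end{equation}
Since $\partial_R\mE=4\pi R^2\rho_{\rm e}$ and $\partial_M\mE=\psi$, the choice $\Gamma=1+\psi$, $m=M+\mE$ solves the last three equations in \eqref{MS} with a flat Big Bang. The first one becomes
\begin{equation}\label{GR}
\dot R^2=\HL^2R^2+\frac{2GM}{R}+2\psi+\psi^2+\frac{2G\mE}{R},
\end{equation}
which determines $R(\tau,M)$ by a quadrature for all proper times $\tau>0$. In these coordinates the metric and the density are
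\begin{equation}
\dd s^2=-(\dd\tau-A\,\dd M)^2+\ell^2\dd M^2+R^2\dd\Omega^2,\qquad \rho=\frac{1}{4\pi R^2\ell}.
\end{equation}
The unit radial vector is $\ell^{-1}(\partial_M+A\partial_\tau)$ and the acceleration is $\dot A/\ell$. We therefore need $\Gamma\ell=\partial_MR+A\dot R$ and $\dot A=g\ell$. For a simultaneous Big Bang, $A(0,M)=0$, the solution is
\begin{equation}
A=\Gamma\int_0^\tau\frac{g\,\partial_MR}{\Gamma^2}\,\dd\tau',\qquad \ell=\frac{\partial_MR+A\dot R}{\Gamma}.
\end{equation}
Stability implies $\partial_M\psi\geq0$ at fixed $R$, and varying the quadrature \eqref{GR} gives
\begin{equation}
\partial_MR=\dot R\int_0^\tau\frac{\Gamma}{\dot R^2}\Big(\partial_M\psi+\frac GR\Big)\dd\tau'>0 .
\end{equation}
Hence $\ell>0$: {\it the relativistic solution is also free of shell crossings at all times and for any coupling}.

The same monotonicity gives $\mE\leq M\psi$. The last two terms of \eqref{GR} therefore amount to multiplying $\kappa$ in \eqref{energy} by a factor between $1$ and $1+\psi$. As $\psi$ grows along a shell, its present value bounds this factor over the whole history. By continuity, some Newtonian shell with parameter in $[\kappa,(1+\psi)\kappa]$ reaches the same $x$ at the same age. Its values of $R$ and $S$ agree with the relativistic ones to within a factor $1+\psi$, where $\psi\leq\dot R^2/2$. The bounds \eqref{B1} and \eqref{B2} thus carry over to shells of equal age, with errors in $R$ and $S$ of at most about half a per cent at $z=0.1$.

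The Hubble diagram can also be written exactly. An incoming radial ray follows $\dd\tau=(A-\ell)\dd M$. The dark field has $T_{\mu\nu}k^\mu k^\nu=0$ along it, so the focusing equation reads $\dd[(1+z)(\Gamma-\dot R)]=-G(1+z)\,\dd M/R$. As long as $\Gamma>\dot R$, we obtain
\begin{equation}
d_L=(1+z)^2R,\qquad (1+z)(\Gamma-\dot R)=\exp\left[-\int_0^M\frac{G\,\dd\tilde M}{R\,(\Gamma-\dot R)}\right].
\end{equation}
Expanding in the present velocity field $v=H(R)R$, this gives
\begin{equation}\label{z}
\ln(1+z)=v+\left[Rv\,\partial_Rv+\frac{2GM}{R}-\int_0^M\frac{G\,\dd\tilde M}{R}-gR-\frac12\HL^2R^2\right]+\mathcal O(v^3).
\end{equation}
The bracket is of order $z^2$, and for $\beta=0$ it is the usual deceleration term. To leading order in $z$, then, $H(R)$ is the Hubble constant inferred from sources at distance $R$.

We can now turn to the Hubble tension. We take the Planck background \cite{Planck}, with $\Hb=67.4$ km/s/Mpc and matter fraction $0.315$, so that $\HL=55.8$ km/s/Mpc and $\HL t_0=0.787$. The central value is then $H_\infty=84.9$ km/s/Mpc in every theory of the class, far above the distance-ladder result $73.04\pm1.04$ km/s/Mpc \cite{Riess}. The profile can only pass through the measured value on its way down, at some distance $R_*$. Table \ref{T2} shows what the two bounds imply around that point. Across a factor of four in distance, the ratio of the inner to the outer rate exceeds unity by at least $3.4\%$, $4.1\%$ or $4.6\%$, according to whether $R_*$ is the near end, the geometric mean or the far end of the interval.

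\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$R/R_*$ & $\Omega_m$ & $\Omega_k$ & Screening, \eqref{B1} & Stability, \eqref{B2}\\ \hline\hline
$1/4$ & $0.087$ & $0.379$ & $H\geq76.4$ & $H\leq89.8$\\
$1/2$ & $0.119$ & $0.321$ & $H\geq74.6$ & $H\leq78.6$\\
$1$   & $0.153$ & $0.263$ & $H=73.0$ & $H=73.0$\\
$2$   & $0.185$ & $0.209$ & $H\leq71.7$ & $H\geq70.2$\\
$4$   & $0.214$ & $0.161$ & $H\leq70.6$ & $H\geq68.8$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{Bounds on the Hubble rate, in km/s/Mpc and rounded to the last digit, for any theory satisfying \eqref{hyp} with $H(R_*)=73.0$. The density parameters solve \eqref{open} with $R\,\mI$ constant, and belong to the profile that saturates \eqref{B1}.}\label{T2}
\end{table}

Supernovae show no sign of this running. The Hubble-flow sample covers $0.023<z<0.15$, more than a factor of six in distance. Splitting it at $z=0.05$, Kenworthy, Scolnic and Riess \cite{Kenworthy} found a change of $0.0010\pm0.0036$ in the intercept of the Hubble diagram, or $(0.2\pm0.8)\%$ in $H_0$. The change remains compatible with zero, with the same precision, when the range is widened to $0.01<z<0.5$. For a small excess, \eqref{gamma} converts such limits directly into limits on the mechanism:
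\begin{equation}
H(4R)-\Hb\;\leq\;H(R)-H(4R).
\end{equation}
The excess left at the far end of a survey cannot be larger than the drop seen across it, whereas the tension calls for an excess of $8\%$. This is a comparison of magnitudes. Assigning it a significance would require the survey weights and the light-cone terms in \eqref{z}, and we do not attempt that here.

The second bound concerns the peculiar velocities that \cite{Essay} identified as a signature of the model. These cannot be confined to our neighbourhood. If $H(R_*)=73.0$ km/s/Mpc, then matter at every larger distance within the Newtonian region moves outwards today at no less than $560\,(R_*/100\,{\rm Mpc})$ km/s relative to the background. For orientation, the mean radial velocity of clusters at $z\simeq0.18$ measured through the kinetic Sunyaev-Zel'dovich effect is $72\pm60$ km/s \cite{kSZ}. A quantitative test would have to include the earlier epoch of the clusters and the gravitational contribution to the dipole that they see.

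In conclusion, a screened dark repulsion always raises the local Hubble rate, and in a stable theory it does so without shell crossing. The shape of the excess is tightly restricted: screening forces it to fall with distance at least as fast as \eqref{B1} prescribes, while stability makes the outflow persist according to \eqref{B2}. Neither bound can be improved, and no choice of Lagrangian or coupling in this class gives a central observer a plateau at $73$ km/s/Mpc. A dark force that does so must give up one of the assumptions made here, for instance by acting already in the radiation era.

\end{document}
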